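\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\begin{document}
\title{A probability space for finite free convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a finite free product of matrix algebras: a $C^*$-probability space containing infinitely many exchangeable copies of $M_d(\C)$, in which sums and products of matrices from different copies are distributed exactly according to the finite free convolutions. Its cumulants in the sense of Lehner are the finite free cumulants, and the copies are free up to an error of order $1/d$. We also show that no tracial state can do this.
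\end{abstract}

\maketitle

\section{Introduction}

Free probability began with a construction. Voiculescu \cite{Voi} built the reduced free product of probability spaces, and free convolution is the distribution of a sum of operators in that space. Finite free probability began instead with the convolutions. Marcus, Spielman and Srivastava \cite{MSS} showed that, for $d\times d$ Hermitian matrices and a Haar unitary $U$, the averaged characteristic polynomials
\[
\chi_A\boxplus_d\chi_B=\mathbf{E}\,[\chi_{A+UBU^*}],\qquad
\chi_A\boxtimes_d\chi_B=\mathbf{E}\,[\chi_{AUBU^*}]
\]
are the classical convolutions of Walsh \cite{Wal} and Szeg\H{o} \cite{Sz}. Marcus \cite{Mar} developed transforms and limit theorems for them. Arizmendi and Perales \cite{AP} found their cumulants, taking as a guide Lehner's axioms \cite{Leh} for the cumulants of a notion of independence.

The independence itself has been missing. The roots of an averaged polynomial are not the averaged spectrum, so the random matrices above do not provide it. One can ask for matrices in \emph{finite free position} \cite{Mar}, that is, with $\chi_{A+B}=\chi_A\boxplus_d\chi_B$. Arizmendi, Lehner and Rosenmann \cite{ALR} studied families of such pairs. Ueda \cite{Ue} studied maximal abelian subalgebras of $M_d(\C)$ in this position, which requires a unitary matrix whose minors of each order all have the same modulus. In another direction, Sinclair \cite{Sin} realized $\boxplus_d$ as the multiplication of a commutative algebra with nilpotent generators. To our knowledge, no probability space was known in which finite free convolution is, for all matrices at once, the addition of random variables.

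Here we construct one. For each $d$ we give a Hilbert space, a vector state $\varphi$ and unital $*$-representations $\pi_1,\pi_2,\dots$ of $M_d(\C)$ such that, for all $n$, $m$ and all matrices $A_1,\dots,A_n$,
\begin{equation}\label{intro}
\varphi\big((\pi_1(A_1)+\dots+\pi_n(A_n))^m\big)=\frac1d\sum_{i=1}^d\lambda_i^m,
\end{equation}
where $\lambda_1,\dots,\lambda_d$ are the roots of $\chi_{A_1}\boxplus_d\dots\boxplus_d\chi_{A_n}$ (Theorem \ref{sum}). The space, the state and the representations do not depend on the matrices. In the same space, products of two matrices are distributed according to $\boxtimes_d$ (Theorem \ref{product}). The copies of $M_d(\C)$ are exchangeable, and Lehner's cumulants are the finite free cumulants (Theorem \ref{cumulants}). This gives finite free probability positive joint distributions for noncommuting matrices, and multivariate cumulants whose mixed values vanish. These joint distributions approach the free ones at rate $1/d$ (Theorem \ref{free}). The state is not a trace, and this cannot be avoided (Proposition \ref{notrace}).

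The proof writes down the vector $(z-\sum_r\pi_r(A_r))^{-1}\Omega$, where $\Omega$ is the vacuum, in terms of the primitive parts of the exterior powers of the $A_r$. The main difficulty is to show that the inner products which this requires are positive. The closest precedent we know for this kind of model is Godsil's path tree \cite{God}, whose resolvent gives a quotient of matching polynomials. Representations of the same two-column shape as ours appear in Kummer's work \cite{Kum} on derivatives of the determinant. The last step of our construction is borrowed from \cite{Voi}.

Five sections follow. Section 2 collects background on finite free convolution, exchangeability and primitive forms. Section 3 contains the construction. In Section 4 we compute sums, products and cumulants, and in Section 5 we compare with the free product. Section 6 is devoted to consequences and examples.

\section{Preliminaries}

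Throughout, $d\ge2$ is fixed, $M_d=M_d(\C)$, and $\tr$ is the normalized trace. We write $(d)_m=d(d-1)\cdots(d-m+1)$ and
\[
a_k=d+1-2k .
\]
Inner products are linear in the second variable. The letter $\theta$ denotes the Euler operator, $s\,\partial_s$ or $x\,\partial_x$, in the variable at hand.

\subsection{Finite free convolution}
For $A\in M_d$ let $\chi_A(z)=\sum_m(-1)^me_m(A)z^{d-m}$ be its characteristic polynomial and put
\[
Q_A(s)=\sum_{m=0}^d\frac{(-1)^me_m(A)}{(d)_m}\,s^m,
\]
so that $\chi_A(z)=Q_A(\partial_z)z^d$. The two convolutions are \cite{MSS}
\begin{align*}
\chi_{A_1}\boxplus_d\dots\boxplus_d\chi_{A_n}&=Q_{A_1}(\partial_z)\cdots Q_{A_n}(\partial_z)\,z^d,\\
\chi_A\boxtimes_d\chi_B&=\sum_{m=0}^d(-1)^m\binom dm^{-1}e_m(A)\,e_m(B)\,z^{d-m}.
\end{align*}
The $m$-th \emph{moment} of a monic polynomial of degree $d$ is the average of the $m$-th powers of its roots. The \emph{finite free cumulants} $\kappa_1,\dots,\kappa_d$ of $\chi_A$ are given by \cite[Section 3]{AP}
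\begin{equation}\label{kappa}
\log Q_A(s)\equiv-\sum_{j=1}^d\frac{\kappa_j}{j\,d^{\,j-1}}\,s^j \pmod{s^{d+1}}.
\end{equation}

\subsection{Exchangeability systems}
An \emph{exchangeability system} \cite{Leh} for a noncommutative probability space is a sequence of state-preserving embeddings $X\mapsto X^{(t)}$, $t\in\N$, into a space $(\mathcal U,\varphi)$, such that $\varphi(X_1^{(t_1)}\cdots X_m^{(t_m)})$ is unchanged when a permutation of $\N$ is applied to $t_1,\dots,t_m$. Its cumulants are defined by Good's formula
\begin{equation}\label{good}
K_m(X_1,\dots,X_m)=\frac1m\,\varphi(X_1^\omega\cdots X_m^\omega),\qquad X^\omega=\sum_{t=1}^m\omega^tX^{(t)},\quad \omega=e^{2\pi i/m}.
\end{equation}

\subsection{Primitive forms}
Consider the exterior algebra on $\xi_1,\dots,\xi_d,\eta_1,\dots,\eta_d$, with the monomials as an orthonormal basis. A form has bidegree $(k,l)$ if it has degree $k$ in the $\xi$'s and $l$ in the $\eta$'s. Let $c_i$ and $\bar c_i$ be the adjoints of left multiplication by $\xi_i$ and $\eta_i$. Let $L$ be multiplication by $\sum_i\xi_i\eta_i$, so that $L^*=\sum_i\bar c_ic_i$. A form $w$ is \emph{primitive} if $L^*w=0$.

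We use the Lefschetz decomposition \cite[Section 1.2]{Huy}. On forms of degree $n$ we have $L^*L-LL^*=d-n$. The algebra is the orthogonal sum of the spaces $L^j\{\text{primitive forms of bidegree }(k,l)\}$. On primitive forms of degree $n$, the map $L^j$ is injective if $j\le d-n$ and zero otherwise. In particular, there are no nonzero primitive forms of degree larger than $d$.

Let $\mathcal K_k$ and $\mathcal P_k$ be the spaces of primitive forms of bidegrees $(k,k)$ and $(k,k+1)$. Thus $\mathcal K_0=\C$, and $\mathcal K_k=0$ for $2k>d$. Let $w\in\mathcal K_k$ with $2k\le d$. Then $c_iw$ is primitive, because $c_i$ commutes with $L^*$. Also $L^*(\eta_iw)=-c_iw$ and $L^*Lc_iw=a_kc_iw$. Hence
\begin{equation}\label{bi}
b_iw:=\eta_iw+a_k^{-1}Lc_iw\in\mathcal P_k .
\end{equation}

\section{The finite free product}

We first describe how a single matrix acts. We then produce the Gram matrices that tie different copies together, and finally assemble the space.

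\subsection{One matrix}
For $2k<d$ let $E_k=\C^d\otimes\mathcal P_k$, with $M_d$ acting on the first factor. With $u_1,\dots,u_d$ the standard basis of $\C^d$, define
\[
I:\mathcal K_k\to E_k,\quad Iw=\sum_iu_i\otimes b_iw,\qquad\quad
I':\mathcal K_{k+1}\to E_k,\quad I'w=\sum_iu_i\otimes c_iw .
\]
When $2k+1=d$ we have $\mathcal K_{k+1}=0$, and all terms involving this space are to be omitted.

\begin{lem}\label{ends}
There are isometries $j_k$ and $j_k'$ that are positive multiples of $I$ and $-I'$. Their ranges are orthogonal. If $\tr X=0$, then
\[
\|j_k^*Xj_k\|\le\frac{k}{d-2k}\,\|X\|.
\]
\end{lem}

\begin{proof}
For $w\in\mathcal K_{k+1}$ we have $\sum_i\|c_iw\|^2=(k+1)\|w\|^2$, which gives $j'_k$. For $w,w'\in\mathcal K_k$, formula \eqref{bi} and the anticommutation relations give
\begin{equation}\label{bb}
\langle b_iw,b_jw'\rangle=\delta_{ij}\langle w,w'\rangle-\langle\bar c_jw,\bar c_iw'\rangle-a_k^{-1}\langle c_iw,c_jw'\rangle .
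\end{equation}
Therefore $I^*I=d-k-k/a_k=(d-2k)(d-k+1)/a_k>0$, which gives $j_k$. For $w\in\mathcal K_k$ and $w'\in\mathcal K_{k+1}$,
\[
\langle Iw,I'w'\rangle=\sum_i\langle\eta_iw,c_iw'\rangle=\langle Lw,w'\rangle=0 .
\]
Finally, multiply \eqref{bb} by $X_{ij}$ and sum. If $\tr X=0$, we get $\|I^*XI\|\le k(1+1/a_k)\|X\|$. Divide by $I^*I$ and use $a_k+1\le d-k+1$ for $k\ge1$.
\end{proof}

\begin{prop}\label{one}
For $A\in M_d$ there are $\mathcal K_k$-valued polynomials $v_k(s)=v_k(A;s)$, $0\le 2k\le d$, with the following properties.
\begin{enumerate}
\item $v_0=Q_A$, and $s^k$ divides $v_k$. The coefficient of $s^m$ in $v_k$ is a homogeneous polynomial of degree $m$ in the entries of $A$.
\item For $2k<d$, put $\Phi_k^-=a_k^{-1/2}j_kv_k$ and $\Phi_k^+=a_{k+1}^{-1/2}j'_kv_{k+1}$. Then
\begin{equation}\label{ladder}
sA\,(\Phi_k^-+\Phi_k^+)\equiv(k-\theta)\Phi_k^-+(d-k-\theta)\Phi_k^+\pmod{s^{d-k+1}} .
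\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Let $\alpha=\sum_{i,j}A_{ij}\xi_i\eta_j$ and decompose
\[
\frac{\alpha^m}{m!}=\sum_{k\le\min(m,d-m)}\frac{L^{m-k}w_{k,m}}{(m-k)!},\qquad w_{k,m}\in\mathcal K_k .
\]
Set $w_{k,m}=0$ outside this range. Taking the inner product with $L^m1/m!$ shows that $w_{0,m}=e_m(A)/\binom dm$. Put
\[
w_k(s)=\sum_{m=k}^{d-k}\frac{(-s)^m\,w_{k,m}}{(m-k)!} .
\]
These polynomials satisfy (1).

Since $c_iL=Lc_i+\eta_i$, formula \eqref{bi} gives, for $w\in\mathcal K_l$,
\begin{align*}
\eta_i\frac{L^jw}{j!}&=\frac{L^jb_iw}{j!}-\frac{j+1}{a_l}\,\frac{L^{j+1}c_iw}{(j+1)!},\\
c_i\frac{L^jw}{j!}&=\frac{L^{j-1}b_iw}{(j-1)!}+\Big(1-\frac j{a_l}\Big)\frac{L^jc_iw}{j!},
\end{align*}
where the term with $L^{j-1}$ is absent for $j=0$. Insert these in the identity
\[
\sum_jA_{ij}\,\eta_j\,\frac{\alpha^m}{m!}=c_i\,\frac{\alpha^{m+1}}{(m+1)!}
\]
and compare the components in $L^{m-k}\mathcal P_k$. For $k\le m\le d-k-1$ the map $L^{m-k}$ is injective on $\mathcal P_k$, and we obtain
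\[
A\Big(Iw_{k,m}-\frac{m-k}{a_{k+1}}I'w_{k+1,m}\Big)=Iw_{k,m+1}+\frac{d-k-1-m}{a_{k+1}}\,I'w_{k+1,m+1}.
\]
Multiply by $-(-s)^{m+1}/(m-k)!$ and sum over these $m$. The result is \eqref{ladder}, with $Iw_k$ in place of $\Phi_k^-$ and $-I'w_{k+1}/a_{k+1}$ in place of $\Phi_k^+$.

It remains to take $v_k=\gamma_kw_k$. We set $\gamma_0=1$ and choose $\gamma_{k+1}>0$ successively so that $(\Phi_k^-,\Phi_k^+)$ is a scalar multiple of $(Iw_k,-I'w_{k+1}/a_{k+1})$.
\end{proof}

\subsection{A family of Gram matrices}
The inner products that we need are integrals of products of Jacobi polynomials with parameters $-1$ and $-d-1$. They are relatives of the Laguerre integrals of Even and Gillis \cite{EG}. We prove everything about them directly.

Let $p_0=1$ and, for $1\le k\le d$,
\[
p_k(x)=\frac{d+1}{k!}\sum_{j=0}^k(-1)^{k-j}\binom kj(d-j)_{k-1}\,x^j .
\]
Let $q_k=\theta p_k-kp_k$. Then $q_0=0$ and, for $k\geq1$,
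\[
q_k(x)=\frac{d+1}{(k-1)!}\sum_{j=0}^{k-1}(-1)^{k-1-j}\binom{k-1}j(d-j)_{k-1}\,x^j .
\]

\begin{lem}\label{jacobi}
We have $p_k(1)=0$ for $k\ge1$. The polynomial $g_k=p_k'-q_k$ vanishes at $1$. Moreover, whenever the indices lie in $\{0,\dots,d\}$,
\begin{align}
q_k+q_{k+1}&=a_kp_k,\label{J1}\\
(d-k)p'_{k+1}+kp'_k&=(d-2k)q_{k+1},\label{J2}\\
(d-\theta)g_k&=(1-k)q_k.\label{J3}
\end{align}
\end{lem}

\begin{proof}
The sum defining $p_k(1)$ is a $k$-th difference of a polynomial of degree $k-1$, so it vanishes. Also $g_k(1)=kp_k(1)=0$. The three identities are immediate for $k=0$. For $k\ge1$, comparing coefficients of $x^j$ and removing common factors reduces them respectively to
\begin{gather*}
-(k-j)+(d-j-k+1)=a_k,\\
(d-k)(d-j-k)-k(k-j)=(d-2k)(d-j),\\
(d-j)\big[(d-j-1)_{k-1}-(d-j)_{k-1}\big]=(1-k)(d-j)_{k-1}.\qedhere
\end{gather*}
\end{proof}

On polynomials of degree less than $d$ define
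\begin{equation}\label{parts}
\cL(F)=d\int_1^\infty F(x)\,x^{-d-1}\,dx,\qquad\text{so that}\qquad \cL\big((d-\theta)F\big)=d\,F(1).
\end{equation}
A \emph{multi-index} is a finitely supported sequence $\bk=(k_1,k_2,\dots)$ of nonnegative integers with $|\bk|=\sum_r k_r\le d$. We write $\be_r$ for the unit multi-indices. For $r\ne t$ define
\begin{align*}
U_r(\bk)&=\cL\Big(q_{k_r}\prod_{i\ne r}p_{k_i}\Big),&
C_{rt}(\bk)&=\cL\Big(\big(xp'_{k_r}p'_{k_t}-q_{k_r}q_{k_t}\big)\prod_{i\ne r,t}p_{k_i}\Big).
\end{align*}
The integrands have degree less than $|\bk|$. Note that $C_{rt}=C_{tr}$, and that $U_r$ and $C_{rt}$ vanish when $k_r=0$. For $|\bk|<d$ define also
\[
W(\bk)=\cL\Big(\prod_ip_{k_i}\Big),\qquad V_r(\bk)=U_r(\bk+\be_r).
\]
Finally, put $\varepsilon_r(\bk)=|\bk|+1-2k_r=a_{k_r}-(d-|\bk|)$. We omit the argument when it is $\bk$.

\begin{lem}\label{relations}
For every multi-index,
\begin{equation}\label{R1}
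\sum_{t\ne r}C_{rt}=\varepsilon_rU_r .
\end{equation}
We have $W(0)=1$ and $V_r(0)=d+1$. For $0<|\bk|<d$, with $k=k_r$ and $l=k_t$,
\begin{gather}
(d-|\bk|)\,W=\sum_iU_i,\label{R2}\\
V_r=a_kW-U_r=\varepsilon_rW+\sum_{i\ne r}U_i,\label{R3}\\
(d-k)\,C_{rt}(\bk+\be_r)=l(d-2k)V_r-k\,a_kU_t-k\,C_{rt}.\label{R4}
\end{gather}
\end{lem}

\begin{proof}
Let $k=k_r$ and $F=\prod_{i\ne r}p_{k_i}$. Since $\theta p_l=lp_l+q_l$, the left side of \eqref{R1} is
\[
\cL(g_k\,\theta F)+(|\bk|-k)\,\cL(q_kF).
\]
Apply \eqref{parts} to $g_kF$. By Lemma \ref{jacobi}, we get $\cL(g_k\theta F)=\cL(F\,(d-\theta)g_k)=(1-k)U_r$. This proves \eqref{R1}.

Formula \eqref{R2} is \eqref{parts} applied to $\prod_i p_{k_i}$. Formula \eqref{R3} follows from \eqref{J1} and \eqref{R2}.

For \eqref{R4}, write $B_{k,l}=p_k'\,\theta p_l-q_kq_l$. By \eqref{J2} and then \eqref{J1},
\begin{align*}
(d-k)B_{k+1,l}+kB_{k,l}&=(d-2k)q_{k+1}(lp_l+q_l)-\big((d-k)q_{k+1}+kq_k\big)q_l\\
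&=l(d-2k)q_{k+1}p_l-k\,a_kp_kq_l .
\end{align*}
Multiply by the remaining factors and apply $\cL$.
\end{proof}

The next proposition is the source of all positivity in the paper.

\begin{prop}\label{positive}
All the numbers $U_r$, $V_r$, $W$ and $C_{rt}$ are nonnegative. Moreover, $V_r(\bk)=0$ if $2k_r>|\bk|$.
\end{prop}

\begin{proof}
We first prove by induction on $|\bk|$ that:
\begin{itemize}
\item all $U_t$ are nonnegative;
\item if $\varepsilon_r\le0$, then $U_t=0$ for $t\ne r$;
\item if $\varepsilon_r<0$, then also $U_r=0$.
\end{itemize}
This is clear for $|\bk|\le1$. Suppose it holds at some $\bk$ with $0<|\bk|<d$. By \eqref{R2} and \eqref{R3}, we then have $W\ge0$ and $V_t\ge0$ for all $t$. In addition, $V_r=0$ if $\varepsilon_r=0$, and all $V_t$ vanish if $\varepsilon_r<0$ for some $r$.

Now let $\bn$ be a multi-index of the next size. Each $U_t(\bn)$ is either $0$ or $V_t(\bn-\be_t)$, and so is nonnegative. The two vanishing statements follow from
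\[
\varepsilon_r(\bn-\be_t)=\varepsilon_r(\bn)-1\quad(t\ne r),\qquad \varepsilon_r(\bn-\be_r)=\varepsilon_r(\bn)+1 .
\]
This completes the induction. Since $2k_r>|\bk|$ means $\varepsilon_r\le0$, it proves everything except the claim about $C_{rt}$.

We prove $C_{rt}(\bn)\ge0$ by induction on $|\bn|$. By symmetry we may assume $1\le n_r\le n_t$. Put $\bk=\bn-\be_r$, $k=k_r$ and $l=k_t$, so that $k<l$. Then
\[
\varepsilon_r\ge l+1-k\ge2,\qquad d-2k>d-|\bk|>0 .
\]
By \eqref{R2} we have $(d-2k)W\ge U_r+U_t$. Hence, by \eqref{R3},
\[
l(d-2k)V_r\ \ge\ l\,\varepsilon_r(U_r+U_t)+l(d-2k)U_t\ \ge\ k\,\varepsilon_rU_r+k\,a_kU_t .
\]
By the induction hypothesis and \eqref{R1}, $C_{rt}\le\varepsilon_rU_r$. Thus the right side of \eqref{R4} is nonnegative.
\end{proof}

Call $\bk$ \emph{admissible} if $2k_r\le d$ for all $r$.

\begin{cor}\label{gram}
For each admissible $\bk$ there is a finite-dimensional Hilbert space $\mathcal M_\bk$ with vectors $\mu_r=\mu_r(\bk)$ such that
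\begin{equation}\label{G1}
\|\mu_r\|^2=a_{k_r}U_r,\qquad\langle\mu_r,\mu_t\rangle=-C_{rt}\quad(r\ne t).
\end{equation}
If $|\bk|=d$, then $\sum_r\mu_r=0$. If $|\bk|<d$, there is a vector $m=m(\bk)\in\mathcal M_\bk$ such that $\nu_r=m-\mu_r/a_{k_r}$ satisfies
\begin{equation}\label{G2}
\nu_r\perp\mu_r,\qquad\|\nu_r\|^2=V_r/a_{k_r},
\end{equation}
and, for $\bk\ne0$,
\begin{equation}\label{G3}
\sum_r\mu_r=(d-|\bk|)\,m .
\end{equation}
\end{cor}

\begin{proof}
For $\bk=0$ take $\mathcal M_0=\C$, $m=1$ and $\mu_r=0$.

For $\bk\ne0$, the matrix prescribed by \eqref{G1} has finitely many nonzero entries. Its off-diagonal entries are nonpositive, and by \eqref{R1} its row sums are $(d-|\bk|)U_r\ge0$. It is therefore diagonally dominant, hence positive semidefinite. Let $\mathcal M_\bk$ be the span of vectors with this Gram matrix. If $|\bk|=d$, the row sums vanish, so $\sum_r\mu_r=0$. Otherwise define $m$ by \eqref{G3}. Then $\langle m,\mu_r\rangle=U_r$, and $\|m\|^2=W$ by \eqref{R2}. Now \eqref{G2} follows from \eqref{R3}.
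\end{proof}

\subsection{Defining the product}\label{construction}
The space is built in three steps.

\emph{Step 1.} For admissible $\bk$ let $\mathcal K_\bk=\bigotimes_r\mathcal K_{k_r}$, and set
\[
H_0=\bigoplus_{\bk}\mathcal K_\bk\otimes\mathcal M_\bk,\qquad\Omega=1\in\mathcal K_0\otimes\mathcal M_0 .
\]

\emph{Step 2.} Call $(r,\bk)$ an \emph{edge} if $\bk$ is admissible, $|\bk|<d$ and $V_r(\bk)>0$. By Proposition \ref{positive}, every edge satisfies
\begin{equation}\label{edge}
2k_r\le|\bk|<d .
\end{equation}
So we may form the $M_d$-module
\[
E_{r,\bk}=E_{k_r}\otimes\bigotimes_{t\ne r}\mathcal K_{k_t}.
\]
By Lemma \ref{ends}, it contains orthogonal copies of $\mathcal K_\bk$ and $\mathcal K_{\bk+\be_r}$, embedded by $j_{k_r}$ and $j'_{k_r}$. We call them its \emph{lower end} and \emph{upper end}, and we let $R_{r,\bk}$ be the orthogonal complement of their sum. We identify the two ends with the subspaces
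\[
\mathcal K_\bk\otimes\frac{\nu_r(\bk)}{\|\nu_r(\bk)\|}\qquad\text{and}\qquad
\mathcal K_{\bk+\be_r}\otimes\frac{\mu_r(\bk+\be_r)}{\|\mu_r(\bk+\be_r)\|}
\]
of $H_0$. The denominators are nonzero because $V_r(\bk)=U_r(\bk+\be_r)>0$. If $\bk+\be_r$ is not admissible, the upper end is zero and is omitted. Conversely, every nonzero $\nu_r(\bk)$ occurs in a lower end, and every nonzero $\mu_r(\bk)$ in an upper end.

Let $R_r=\bigoplus_\bk R_{r,\bk}$ and $H_1=H_0\oplus\bigoplus_rR_r$. For fixed $r$, all the ends are mutually orthogonal, by \eqref{G2}. Hence the module $N_r=\bigoplus_\bk E_{r,\bk}$ is isometrically a subspace of $H_1$.

\emph{Step 3.} We extend each action freely, as in \cite{Voi}. Give $M_d$ the inner product $\tr(X^*Y)$, let $M_d^\circ$ be the subspace of traceless matrices, and put $G_r=H_1\ominus N_r$. Define
\[
H=H_1\oplus\bigoplus_{m\ge1}\ \bigoplus_{r_1\ne r_2\ne\dots\ne r_m}(M_d^\circ)^{\otimes m}\otimes G_{r_m}.
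\]
Let $F_r$ be the sum of the summands with $r_1=r$, and let $T_r=G_r\oplus\bigoplus_{t\ne r}F_t$. Then $F_r=M_d^\circ\otimes T_r$. Identifying $T_r$ with $1\otimes T_r$, we get
\[
H=N_r\oplus T_r\oplus F_r=N_r\oplus(M_d\otimes T_r).
\]
Let $\pi_r$ be the representation of $M_d$ given by the module structure on $N_r$ and by left multiplication on $M_d\otimes T_r$.

\begin{defi}
The \emph{finite free product} of copies of $M_d$ is the $C^*$-probability space $(B(H),\varphi)$, where $\varphi=\langle\Omega,\,\cdot\,\Omega\rangle$, together with the unital $*$-representations $\pi_r$, $r\in\N$.
\end{defi}

In $E_{r,0}=\C^d\otimes\mathcal P_0$ we have $\Omega=d^{-1/2}\sum_iu_i\otimes\eta_i$. So $Y\mapsto\pi_r(Y)\Omega$ is a unitary map from $M_d$ onto $E_{r,0}$, and in particular $\varphi\circ\pi_r=\tr$.

The construction is symmetric in the indices. Every permutation of $\N$ is therefore implemented by a unitary that fixes $\Omega$ and permutes the $\pi_r$. Thus the $\pi_r$ form an exchangeability system for $(M_d,\tr)$.

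\section{Sums, products and cumulants}

We can now prove the main theorem. The matrices in it need not be Hermitian.

\begin{thm}\label{sum}
Let $A_1,\dots,A_n\in M_d$, and put
\[
S=\pi_1(A_1)+\dots+\pi_n(A_n),\qquad f=\chi_{A_1}\boxplus_d\dots\boxplus_d\chi_{A_n}.
\]
There is an $H$-valued polynomial $\psi(z)$, depending polynomially on the matrices, such that
\begin{equation}\label{main}
(z-S)\,\psi(z)=f(z)\,\Omega
\end{equation}
and, for all $X\in M_d$ and $r\le n$,
\begin{equation}\label{adj}
\langle\Omega,\pi_r(X)\psi(z)\rangle=\Big(\prod_{t\ne r}Q_{A_t}(\partial_z)\Big)\tr\big(X\adj(z-A_r)\big).
\end{equation}
In particular, for large $|z|$,
\begin{equation}\label{cauchy}
\varphi\big((z-S)^{-1}\big)=\frac{f'(z)}{d\,f(z)},
\end{equation}
and \eqref{intro} holds for every $m$.
\end{thm}

\begin{proof}
Put $A_r=0$ for $r>n$ and $v_\bk(s)=\bigotimes_rv_{k_r}(A_r;s)$. This polynomial is divisible by $s^{|\bk|}$, and it vanishes unless $\bk$ is supported in $\{1,\dots,n\}$. Also $v_0=Q:=\prod_rQ_{A_r}$. We write $\theta_r$ for $\theta$ applied to the $r$-th factor only, so that $\theta v_\bk=\sum_r\theta_rv_\bk$. All sums below run over admissible multi-indices. Define
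\[
\Psi(s)=\sum_{|\bk|<d}v_\bk(s)\otimes m(\bk).
\]
We claim that
\begin{equation}\label{ode}
sS\Psi\equiv(d-\theta)\Psi-d\,Q\,\Omega\pmod{s^{d+1}}.
\end{equation}

Fix $r\le n$ and consider the $N_r$-valued polynomial
\[
\Psi_r=\sum_{\bk:\ (r,\bk)\text{ an edge}}\sqrt{V_r(\bk)}\ \big(\Phi^-_{k_r}+\Phi^+_{k_r}\big)\otimes\bigotimes_{t\ne r}v_{k_t}(A_t;s),
\]
where $\Phi^\pm$ are formed from $A_r$. By \eqref{G1} and \eqref{G2}, the term with $\Phi^-$ equals $v_\bk\otimes\nu_r(\bk)$. The term with $\Phi^+$ equals $v_{\bk+\be_r}\otimes\mu_r(\bk+\be_r)/a_{k_r+1}$. Since $m=\nu_r+\mu_r/a_{k_r}$, it follows that
\[
\Psi_r=\Psi+\sum_{|\bk|=d}v_\bk\otimes\frac{\mu_r(\bk)}{a_{k_r}}\equiv\Psi\pmod{s^d}.
\]

Now apply \eqref{ladder} to each edge. The error in \eqref{ladder} is divisible by $s^{d-k_r+1}$. The other factors are divisible by $s^{|\bk|-k_r}$, and $|\bk|-k_r\ge k_r$ by \eqref{edge}. So, modulo $s^{d+1}$,
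\[
s\,\pi_r(A_r)\Psi\equiv\sum_{|\bk|<d}(k_r-\theta_r)v_\bk\otimes\nu_r(\bk)+\sum_{|\bk|\le d}(d+1-k_r-\theta_r)v_\bk\otimes\frac{\mu_r(\bk)}{a_{k_r}} .
\]
We have $d+1-k_r=k_r+a_{k_r}$. Also $(k_r-\theta_r)v_\bk\equiv0$ modulo $s^{d+1}$ when $|\bk|=d$. Hence
\[
s\,\pi_r(A_r)\Psi\equiv\sum_{|\bk|<d}(k_r-\theta_r)v_\bk\otimes m(\bk)+\sum_{|\bk|\le d}v_\bk\otimes\mu_r(\bk).
\]
Sum over $r$. By Corollary \ref{gram}, $\sum_r\mu_r(\bk)$ equals $(d-|\bk|)m(\bk)$ if $0<|\bk|<d$, and it vanishes if $|\bk|$ is $0$ or $d$. This proves \eqref{ode}.

Write $\Psi=\sum_j\Psi^{[j]}s^j$ and $Q=\sum_jQ^{[j]}s^j$, with $\Psi^{[-1]}=0$. Then \eqref{ode} says that
\[
(d-j)\Psi^{[j]}-S\Psi^{[j-1]}=d\,Q^{[j]}\,\Omega,\qquad 0\le j\le d.
\]
Put $\psi(z)=\Psi(\partial_z)z^{d-1}$. The coefficient of $z^{d-j}$ in $(z-S)\psi$ is
\[
\frac{(d-1)!}{(d-j)!}\big((d-j)\Psi^{[j]}-S\Psi^{[j-1]}\big)=(d)_j\,Q^{[j]}\,\Omega .
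\]
This is \eqref{main}.

To prove \eqref{adj}, project $\Psi$ onto $E_{r,0}=\pi_r(M_d)\Omega$. Only $\bk=0$ and $\bk=\be_r$ contribute. So the projection has the form
\[
\Big(\prod_{t\ne r}Q_{A_t}(s)\Big)\,\pi_r(Y(s))\,\Omega,
\]
where the matrix polynomial $Y$ depends only on $A_r$. To identify $Y$, take all the other matrices to be zero. Then \eqref{main}, projected onto the reducing subspace $E_{r,0}$, gives $(z-A_r)\,Y(\partial_z)z^{d-1}=\chi_{A_r}(z)$. Thus $Y(\partial_z)z^{d-1}=\adj(z-A_r)$, and \eqref{adj} follows.

Taking $X=1$ in \eqref{adj} gives $\langle\Omega,\psi\rangle=f'/d$. Together with \eqref{main}, this yields \eqref{cauchy}. Expanding at infinity gives \eqref{intro}.
\end{proof}

Although the space was designed for sums, it also realizes the multiplicative convolution.

\begin{thm}\label{product}
For $r\ne t$, all $A,B\in M_d$ and all $m$, the number $\varphi\big((\pi_t(B)\pi_r(A))^m\big)$ is the $m$-th moment of $\chi_A\boxtimes_d\chi_B$.
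\end{thm}

\begin{proof}
Both quantities are polynomial in $A$, so we may assume that $A$ is invertible. Let $g=\chi_A\boxtimes_d\chi_B$ and take $|z|$ large. The operator
\[
T=z\pi_r(A^{-1})-\pi_t(B)=\big(z-\pi_t(B)\pi_r(A)\big)\pi_r(A^{-1})
\]
is invertible. Apply Theorem \ref{sum} to the two matrices $-zA^{-1}$ and $B$, calling the variable $w$, and evaluate at $w=0$. This gives $T\psi(0)=h(z)\Omega$, where
\[
h(z)=Q_B(\partial_w)\det(w+zA^{-1})\big|_{w=0}=\frac{g(z)}{\det A}.
\]
Here we used $e_{d-j}(A^{-1})=e_j(A)/\det A$. By \eqref{adj} and Jacobi's formula for the derivative of a determinant,
\[
\langle\Omega,\pi_r(A^{-1})\psi(0)\rangle=Q_B(\partial_w)\tr\big(A^{-1}\adj(w+zA^{-1})\big)\big|_{w=0}=\frac{h'(z)}d .
\]
Therefore
\[
\varphi\big((z-\pi_t(B)\pi_r(A))^{-1}\big)=\varphi\big(\pi_r(A^{-1})T^{-1}\big)=\frac{g'(z)}{d\,g(z)} .\qedhere
\]
\end{proof}

Next we identify the cumulants \eqref{good} of the system $X^{(t)}=\pi_t(X)$.

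\begin{thm}\label{cumulants}
Let $A\in M_d$, and let $\kappa_1,\dots,\kappa_d$ be the finite free cumulants of $\chi_A$. Then
\[
K_m(A,\dots,A)=\frac{(d)_m}{d^m}\,\kappa_m\quad\text{for }m\le d,\qquad K_m(A,\dots,A)=0\quad\text{for }m>d .
\]
\end{thm}

\begin{proof}
By Theorem \ref{sum}, $mK_m(A,\dots,A)$ is the $m$-th moment of
\[
f=\prod_{t=1}^mQ_A(\omega^t\partial_z)\,z^d .
\]
The product $\prod_tQ_A(\omega^ts)$ is a polynomial in $s^m$ with constant term $1$. If $m>d$, then $f=z^d$. If $m\le d$, then \eqref{kappa} gives
\[
f=z^d-(d)_m\,d^{1-m}\kappa_m\,z^{d-m}+\cdots .
\]
By Newton's identities, the $m$-th power sum of the roots is $m(d)_md^{1-m}\kappa_m$.
\end{proof}

\begin{rem}
\begin{enumerate}
\item The numbers $(d)_md^{-m}\kappa_m$ are exactly the cumulants $\tilde\kappa_m$ of \cite[Section 4]{AP}, normalized so that the $m$-th moment has coefficient one. The multilinear maps $K_m$ extend them to tuples of noncommuting matrices.
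\item Relabel the representations by $\N\times\N$, and let the second label index copies of the algebraic free product of the algebras indexed by the first. This is again an exchangeability system, and in it the free factors are independent in the sense of \cite{Leh}. Indeed, permuting the second label of some factors only is a permutation of $\N\times\N$. By \cite[Section 2]{Leh}, their mixed cumulants vanish.
\end{enumerate}
\end{rem}

\section{The finite free product approximates the free product}

Freeness means that alternating products of centered elements have expectation zero. In our space this holds up to an explicit error.

\begin{thm}\label{free}
Let $X_1,\dots,X_m\in M_d$ be traceless and let $r_1\ne r_2\ne\dots\ne r_m$. Then
\[
\big|\varphi\big(\pi_{r_m}(X_m)\cdots\pi_{r_1}(X_1)\big)\big|\le\frac{2m^2}{d}\,\|X_1\|\cdots\|X_m\| .
\]
\end{thm}

\begin{proof}
We may assume $\|X_j\|\le1$. The claim is trivial if $m=1$, and also if $m\ge2$ and $d<4m$. So let $d\ge4m$. Define
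\[
\mathcal W_r^j=\Big(\bigoplus_{|\bk|\le j}\mathcal K_\bk\otimes\C\mu_r(\bk)\Big)\oplus R_r\oplus F_r .
\]
These spaces are orthogonal to $\Omega$, and $\pi_{r_1}(X_1)\Omega\in\mathcal W^1_{r_1}$. We claim that if $\zeta\in\mathcal W_r^j$, $j<m$, $t\ne r$, $\tr X=0$ and $\|X\|\le1$, then
\begin{equation}\label{step}
\operatorname{dist}\big(\pi_t(X)\zeta,\ \mathcal W_t^{j+1}\big)\le\frac{3j}{d}\,\|\zeta\| .
\end{equation}
Granting this, project onto $\mathcal W^{j}_{r_j}$ after applying each factor $\pi_{r_j}(X_j)$. The total error is at most $\sum_{j<m}3j/d\le2m^2/d$, and the final projected vector is orthogonal to $\Omega$. This proves the theorem.

To prove \eqref{step}, note that $\zeta$ is orthogonal to $R_t$ and $F_t$. So $\zeta=\zeta^-+\zeta^++\zeta^0$, where $\zeta^-$ lies in the lower ends of $N_t$, $\zeta^+$ lies in its upper ends, and $\zeta^0\in T_t$. The vectors $\zeta^\pm$ involve only multi-indices with $|\bk|\le j$. We treat the three terms in turn.

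First, $\pi_t(X)\zeta^0\in F_t\subset\mathcal W_t^{j+1}$.

Second, suppose that $\mu_r(\bk)$ and $\mu_t(\bk)$ are both nonzero. By \eqref{R1} and Proposition \ref{positive}, we have $0\le C_{rt}\le\min(\varepsilon_rU_r,\varepsilon_tU_t)$. Also $k_r,k_t\ge1$, so $\varepsilon_r,\varepsilon_t\le|\bk|-1$. Using $a_{k_r}=\varepsilon_r+d-|\bk|$, we get
\[
\frac{|\langle\mu_r,\mu_t\rangle|}{\|\mu_r\|\,\|\mu_t\|}\le\Big(\frac{\varepsilon_r\varepsilon_t}{a_{k_r}a_{k_t}}\Big)^{1/2}\le\frac{|\bk|-1}{d-1}\le\frac jd .
\]
Hence $\|\zeta^+\|\le(j/d)\|\zeta\|$.

Third, $\pi_t(X)\zeta^-$ lies in the sum of the modules $E_{t,\bk}$ with $|\bk|\le j$. By Lemma \ref{ends}, its component in their lower ends has norm at most $\frac{j}{d-2j}\|\zeta\|\le\frac{2j}d\|\zeta\|$. The remaining component lies in $\mathcal W_t^{j+1}$. This proves \eqref{step}.
\end{proof}

\begin{cor}
For $r=1,\dots,n$, let $\mathbf A_r^{(d)}$ be a tuple of $d\times d$ matrices with norms bounded uniformly in $d$, converging in $*$-distribution as $d\to\infty$. Then the tuples $\pi_r(\mathbf A_r^{(d)})$ converge jointly in $*$-distribution to free tuples with these limiting distributions.
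\end{cor}

\begin{proof}
By centering, every mixed moment is a polynomial in moments of the individual tuples and in expectations of alternating products of centered elements. The latter tend to zero by Theorem \ref{free}.
\end{proof}

\section{Applications and examples}

\begin{exa}[The weight of a crossing]
Let $A$ and $B$ be traceless and Hermitian. There are $w_A,w_B\in\mathcal K_1$, of squared norms $\tr A^2$ and $\tr B^2$, such that
\[
\pi_1(A)\pi_2(B)\Omega=w_A\otimes w_B\otimes\frac{\mu_1}{\|\mu_1\|},\qquad
\pi_2(B)\pi_1(A)\Omega=w_A\otimes w_B\otimes\frac{\mu_2}{\|\mu_2\|},
\]
where $\mu_r=\mu_r(\be_1+\be_2)$. At this multi-index $C_{12}=U_1=U_2$, by \eqref{R1}. Thus
\[
\varphi\big(\pi_1(A)\pi_2(B)\pi_1(A)\pi_2(B)\big)=-\frac{\tr A^2\,\tr B^2}{d-1}.
\]
The corresponding weight is $1$ for classical independence and $0$ for freeness. The example also shows that the order $1/d$ in Theorem \ref{free} is sharp.
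\end{exa}

\begin{exa}[A model by finite matrices]
Fix $n$ and use only the indices $1,\dots,n$. Then $H_1$ is finite-dimensional. Enlarge it so that its dimension $N$ is a multiple of $d$. In place of Step 3, put any unital $*$-representation of $M_d$ on the complement of each $N_r$. The proofs of Theorems \ref{sum} and \ref{product} use only the actions on the spaces $N_r$. So both theorems hold for $n$ fixed embeddings $M_d\to M_N(\C)$ and a fixed unit vector.
\end{exa}

\begin{exa}[Real roots and sums of squares]
Our proofs never used that the convolutions preserve real roots, so we recover this fact. If the $A_r$ are Hermitian, then $S$ is self-adjoint, and \eqref{cauchy} shows that $f$ is real-rooted. If $A$ is Hermitian and $B$ is positive semidefinite, then $\pi_2(B)\pi_1(A)$ has real spectrum, so $\chi_A\boxtimes_d\chi_B$ is real-rooted.

In the additive case we also get a certificate. For Hermitian $A_r$, the resolvent identity gives the Christoffel--Darboux formula
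\[
f(z)f'(w)-f'(z)f(w)=d\,(z-w)\,\langle\psi(\bar w),\psi(z)\rangle .
\]
In particular, $f'^2-ff''=d\,\|\psi\|^2$ on the real line. This is an explicit sum of squares of polynomials in $z$ and the entries of the matrices. Likewise, each even moment $\|S^m\Omega\|^2$ of $f$ is a sum of squares.
\end{exa}

Since the $\pi_r$ are $*$-homomorphisms, operator inequalities now translate into inequalities for roots. Here is one instance.

\begin{cor}
Let $A_1,\dots,A_n$ be Hermitian with spectra in a compact interval $J$, and let $t_r\ge0$ with $\sum_r t_r=1$. Let $h$ be continuous and operator convex on $J$. Denote by $\lambda_i$ the roots of $\chi_{t_1A_1}\boxplus_d\dots\boxplus_d\chi_{t_nA_n}$, and by $\rho_i$ those of $\chi_{t_1h(A_1)}\boxplus_d\dots\boxplus_d\chi_{t_nh(A_n)}$. Then, for every continuous operator monotone function $g$ on $h(J)$,
\[
\sum_{i=1}^dg(h(\lambda_i))\le\sum_{i=1}^dg(\rho_i).
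\]
\end{cor}

\begin{proof}
We have $h\big(\sum_r t_r\pi_r(A_r)\big)\le\sum_r t_r\pi_r(h(A_r))$. Apply $g$ and then $\varphi$, and use Theorem \ref{sum} on both sides.
\end{proof}

The free product of traces is a trace. We end by showing that this cannot carry over to finite $d$. In particular, no matrix algebra with its normalized trace contains two copies of $M_d$ for which \eqref{intro} holds.

\begin{prop}\label{notrace}
There is no unital $C^*$-algebra with a tracial state $\tau$ and unital $*$-homomorphisms $\sigma_1,\sigma_2$ from $M_d$ such that $\sigma_1(A)+\sigma_2(B)$ has the moments of $\chi_A\boxplus_d\chi_B$ for all Hermitian $A$ and $B$.
\end{prop}

\begin{proof}
Suppose there is one. After dividing by the ideal $\{x:\tau(x^*x)=0\}$, we may assume that $\tau$ is faithful. Let $B\ne0$ be traceless and Hermitian, and let $P$ be a projection of rank one. Put $b=\sigma_2(B)$, $p=\sigma_1(P)$ and $v=\tr B^2$. We have
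\[
\chi_{tP}\boxplus_d\chi_B=\chi_B\,(1-tG),\qquad G=\frac{\chi_B'}{d\chi_B}=\frac1z+\frac v{z^3}+\cdots .
\]
Expanding $\log(1-tG)$, we find that the coefficient of $t$ in the third moment is $3v/d$, and the coefficient of $t^2$ in the fourth moment is $4v/d$. Comparing with the moments of $tp+b$ gives
\[
3\tau(pb^2)=\frac{3v}d,\qquad4\tau(pb^2)+2\tau(pbpb)=\frac{4v}d .
\]
Hence $\tau((pbp)^2)=0$, and so $pbp=0$.

We have shown that $\sigma_1(xx^*)\,b\,\sigma_1(xx^*)=0$ for all $x\in\C^d$. This is a polynomial identity in $x$ and $\bar x$, so $\sigma_1(xy^*)\,b\,\sigma_1(xy^*)=0$ for all $x$ and $y$. Taking $x=u_j$ and $y=u_i$, and multiplying on both sides by $\sigma_1(u_iu_j^*)$, we get $\sigma_1(u_iu_i^*)\,b\,\sigma_1(u_ju_j^*)=0$. Summing over $i$ and $j$ gives $b=0$, although $\tau(b^2)=v>0$.
\end{proof}

\begin{rem}
We do not claim that \eqref{intro} determines the joint distribution, and Step 3 of the construction is a choice. With this choice, every self-adjoint polynomial in the $\pi_r(A_r)$ has a distribution, which approaches the free one as $d\to\infty$. We have identified it with the roots of an expected characteristic polynomial only for sums, and we have done the same for the moments of products. In particular, our results do not decide whether the finite free commutator of Campbell \cite{Cam} is real-rooted.
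\end{rem}

\end{document}
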